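\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dd}{\operatorname{Def}^{d}_G(M)}
\newcommand{\De}{\operatorname{Def}^{\rm ext}_G(M)}
\newcommand{\Se}{S^{\rm ext}_G(M)}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\be}{\mathbf{e}}

\title{Ellis enveloping semigroups in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

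\begin{document}

\begin{abstract}
Let $G$ be a group definable in an o-minimal structure $M$. We prove that the Ellis enveloping semigroup of the space of types $S_G(M)$ is the semigroup of external types if and only if every definable real closed field whose square definably injects into $G$ is isomorphic to $\RR$. When this condition fails there is no isomorphism between the two Ellis semigroups, natural or not. If $M$ expands a real closed field, the condition says that $\dim(G)\le 1$ or that the field is $\RR$. This extends to a complete classification the cases settled by Baro and Palac\'in.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a real closed field other than $\RR$, and let $e$ be an element of a larger real closed field which fills a gap of $R$. The sets
\[
\{(x,y)\in R^2 \mid y<x^2+ex\}\quad\text{and}\quad\{(x,y)\in R^2\mid y<x^2+ex^3\}
\]
are not semialgebraic over $R$. The first one is nevertheless obtained from a semialgebraic set in a simple way: translate the region $y<x^2$ by $(-e/2,-e^2/4)$ and keep the points with coordinates in $R$. We shall see that the second one is not even a Boolean combination of sets obtained by such translations.

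The same comparison makes sense for any group $G$ definable in a structure $M$. Let $\bar M$ be a saturated elementary extension of $M$. A subset of $G(M)$ is \emph{externally definable} if it is the trace of an $\bar M$-definable set. Following Baro and Palac\'in \cite{BP}, it is \emph{$d$-definable} if it has the form $Yh\cap G(M)$, with $Y\subset G$ definable over $M$ and $h\in G(\bar M)$.

These two classes of sets arise in Newelski's work \cite{N09,N12} on the topological dynamics of definable groups. The space of types $S_G(M)$ is a $G(M)$-flow, so it has an Ellis enveloping semigroup $E(S_G(M))$. The space $\Se$ of ultrafilters of externally definable sets is an Ellis semigroup too, and there is a natural epimorphism
\[
\Lambda:\Se\to E(S_G(M)).
\]
The two semigroups are sometimes identified, see for instance \cite{YZ}. However, $\Lambda$ is injective exactly when the $d$-definable sets generate the Boolean algebra of externally definable sets \cite[Corollary 3.4]{BP}, and this can fail. For o-minimal $M$, Baro and Palac\'in proved that $\Lambda$ is injective for definably connected groups of dimension one. They also proved that it is not injective for $(M^2,+)$ when $M$ is an $\aleph_0$-saturated expansion of a real closed field or an expansion of the field of real algebraic numbers, nor for a two-dimensional torus over the latter field \cite[Section 4]{BP}. We know of no later progress on the question. Here we answer it for every o-minimal structure and every definable group.

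\begin{thm}[Theorem \ref{T:main}]\label{A}
Let $G$ be a group definable in an o-minimal structure $M$. The following are equivalent:
\begin{enumerate}[$i)$]
\item The map $\Lambda$ is an isomorphism.
\item There is an isomorphism of Ellis semigroups between $\Se$ and $E(S_G(M))$.
\item There is an isomorphism of $G(M)$-flows between $\Se$ and $E(S_G(M))$.
\item The $d$-definable sets generate the Boolean algebra of externally definable subsets of $G(M)$.
\item Every definable real closed field $R$ which admits a definable injection $R^2\to G$ is isomorphic to $\RR$.
\end{enumerate}
\end{thm}

For an expansion of a real closed field, $v)$ means that $\dim(G)\le1$ or that the field is $\RR$. For an ordered vector space it always holds. The implication from $v)$ to $iv)$ rests on the following statement, which concerns definable sets themselves rather than their traces.

\begin{thm}[Theorem \ref{T:translates}]\label{B}
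Let $M\preceq N$ be o-minimal and let $G$ be an $M$-definable group. Suppose that $R(N)=R(M)$ for every $M$-definable real closed field $R$ which admits a definable injection $R^2\to G$. Then every $N$-definable subset of $G$ is a Boolean combination of sets $Yh$, with $Y$ definable over $M$ and $h\in G(N)$.
\end{thm}

Let us comment on the proofs. Theorem \ref{B} is proved in Section \ref{sec:3}, and it is an ordered analogue of the theorem of Hrushovski and Pillay \cite{HP} on one-based groups. The trichotomy theorem shows that a curve in $G$ either is parametrised by one of the fields $R$ above or behaves like a coset of a subgroup. This alternative is in the spirit of the distinction between short and long directions in semi-bounded groups \cite{El}, but we use no structure theorem for $G$.

The converse is proved in Section \ref{sec:4}. We take a family of hypersurfaces which have a contact of high order with a fixed, sufficiently curved one. A translation preserving this contact has to be very small, and so translations cannot produce the family. As in \cite[Propositions 4.4 and 4.5]{BP}, we start by locating a gap on the boundary of a single translate and we use the mean value theorem, but our argument does not depend on the group or on the kind of gap. To exclude non-natural isomorphisms, we show that the algebra generated by the $d$-definable sets is not closed under first-order definitions in the language of groups.

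\section{Set-up on definable groups and fields}\label{sec:2}

Throughout, $M$ is an o-minimal structure, densely ordered without endpoints, and $G$ is an $M$-definable group. All our results are trivial for finite groups, so we assume that $G$ is infinite. We name the elements of $M$ and work in a sufficiently saturated and homogeneous $\bar M\succeq M$. Other models are small elementary substructures of $\bar M$ containing $M$. We refer to \cite{vdD} for the basics of o-minimality. As in \cite{PS}, a \emph{definable real closed field} is taken to live on an open interval of $M$, with the order of $M$. Such a field is in semialgebraic bijection with each of its open intervals, and it is isomorphic to $\RR$ if and only if it is Dedekind complete.

Write $\De$ for the Boolean algebra of externally definable subsets of $G(M)$, and $\Dd$ for the subalgebra generated by the $d$-definable ones. An isomorphism of Ellis semigroups is a semigroup isomorphism which is also a homeomorphism. The next statement is \cite[Proposition 2.10, Lemma 3.3 and Corollary 3.4]{BP}, and it builds on Newelski's work.

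\begin{fact}\label{F:Stone}
The Stone spaces of $\Dd$ and $\De$ are Ellis semigroups, in which the principal ultrafilters form a copy of the group $G(M)$. The first is isomorphic to $E(S_G(M))$, as an Ellis semigroup and as a flow, and under this identification $\Lambda$ is the restriction map. Thus $\Lambda$ is an isomorphism if and only if $\Dd=\De$.
\end{fact}

We also need the following results. A \emph{group-interval} is an open interval with a definable partial addition modelled on an interval $(-a,a)$ of an ordered divisible abelian group, see \cite[Section 3]{EPR}. We call a point $o\in M$ \emph{linear} if, on each side of $o$, every definable family of homeomorphisms between one-sided neighbourhoods of $o$ that fix $o$ has only finitely many germs at $o$.

\begin{fact}\label{F:omin}\leavevmode
\begin{enumerate}
\item \cite[Theorem 3]{EPR} There is a definable injection of $G$ into a finite product of definable group-intervals.
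\item \cite[Theorem 2]{HO} Let $J\subset M$ be definable and $N\succeq M$. Every $N$-definable subset of $J^k$ is definable over $M\cup J(N)$.
\item \cite[Theorems 1.1 and 1.2]{PS} Every point of a definable group-interval either lies in a definable real closed field or is linear.
\item \cite[Theorem 2.1]{MS}, \cite{AG} If $N\preceq N'$ and every element of $N'$ has a definable type over $N$, then so does every tuple of $N'$.
\item \cite{BaP}, \cite{Sh} Every set definable in the expansion of $M$ by all externally definable sets is externally definable.
\end{enumerate}
\end{fact}

In (3), the second alternative of the trichotomy theorem is that the structure induced near the point is that of an ordered vector space. The point is then linear, because a definable family of functions in such a space is piecewise affine with finitely many slopes.

Let $J$ be the union of the group-intervals in (1), with one point inserted between any two consecutive components. With its induced structure $J$ is o-minimal, and it has definable Skolem functions, since the usual proof for ordered groups works in each group-interval. We may suppose that $G\subset J^k$. By (2), replacing $M$ by $J$ does not change the definable, $d$-definable or externally definable subsets of $G$. Up to definable isomorphism, it does not change the fields whose square injects into $G$ either. So \emph{we assume from now on that $M=J$}. In particular $N\gen{a}:=\dcl(Na)$ is a model, for every model $N$ and every tuple $a$.

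We equip $G$ with its definable manifold topology \cite{Pi}, and we identify an open neighbourhood of $1$ with a box
\[
V=V_1\times\dots\times V_m,\qquad 1=(o_1,\dots,o_m),
\]
whose sides lie in group-intervals. By Fact \ref{F:omin}(3) we may assume, for each $i$, that $V_i$ is a definable real closed field or $o_i$ is linear. Charts adapted to the trichotomy in this way go back to \cite{PPS}. Given a definable real closed field $R$, write $V_i\sim R$ if $V_i$ is in definable bijection with $R$. Let $n_R$ be the number of such $i$, and set
\[
U_R=\{z\in V\mid z_i=o_i\text{ whenever }V_i\not\sim R\}.
\]
This set is definably homeomorphic to $R^{n_R}$.

\begin{lemma}\label{L:local}
Let $O\subset R^k$ be convex and let $g:O\to G$ be continuous, both definable over $\bar M$. If $g(p)=1$, then $g(x)\in U_R$ for all $x\in O$ near $p$.
\end{lemma}

\begin{proof}
Shrink $O$ so that $g(O)\subset V$. Suppose that the coordinate $g_i$ is not constant. Its restriction to a suitable segment starting at $p$ yields a definable homeomorphism between an interval of $R$ and a one-sided neighbourhood of $o_i$. The homotheties of $R$ then show that $o_i$ is not linear. So $V_i$ is a field, and one of its intervals is in definable bijection with an interval of $R$. As $M\preceq\bar M$, we get $V_i\sim R$.
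\end{proof}

Applying the lemma to $(x,y)\mapsto xy\inv$, we see that $U_R$ is a local subgroup of $G$. Moreover, \emph{there is a definable injection $R^2\to G$ if and only if $n_R\ge2$}. Indeed, such an injection is continuous on some open box, and after a translation it maps a smaller box into $U_R$.

\begin{definition}
Let $K$ be the union of those $V_i$ which are fields with $n_{V_i}\ge2$. For a model $N$, set $N^\flat=\dcl(M\cup K(N))$.
\end{definition}

Thus condition $v)$ of Theorem \ref{A} says that the fields $V_i$ which make up $K$ are Dedekind complete, and the hypothesis of Theorem \ref{B} says that $N^\flat=M$. By Fact \ref{F:omin}(2), every $N$-definable subset of $K^k$ is $N^\flat$-definable. In particular,
\begin{equation}\label{eq:flat}
N\gen{r}^\flat=N^\flat\gen{r}\qquad\text{for every } r\in K.
\end{equation}

\section{Translates of definable sets}\label{sec:3}

The aim of this section is to prove Theorem \ref{B}. We first study curves, then we lower the dimension of a type by a translation, and finally we separate types.

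\subsection{Lines}
Let $f$ be a definable continuous injection of an interval $[s,s')$ or $(s',s]$ into $G$, with $f(s)=1$. Its \emph{branch} is the germ at $1$ of the image of a small closed interval containing $s$.

\begin{lemma}\label{L:branch}
If $f$ is $N$-definable, then its branch is the germ of an $N^\flat$-definable set.
\end{lemma}

\begin{proof}
Some coordinate $f_i$ is strictly monotone near $s$. Using it as a parameter, we may assume that $f$ is defined on a one-sided neighbourhood of $o_i$.

Suppose that $o_i$ is linear. Near $o_i$, each $f_j$ is either constant or a homeomorphism onto a one-sided neighbourhood of $o_j$. In the latter case it belongs to an $M$-definable family of such homeomorphisms. Composing with the inverse of a fixed member, we see that the family has finitely many germs, so all of them are $M$-definable. Hence the branch is $M$-definable.

Otherwise $V_i$ is a field $R$, and the branch lies in $U_R$ by Lemma \ref{L:local}. If $n_R=1$, it is the germ of one of the two halves of $U_R$. If $n_R\geq2$, then $U_R$ is a product of subsets of $K$ and points of $M$, and Fact \ref{F:omin}(2) applies.
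\end{proof}

\begin{definition}
Let $\lambda:I\to G$ be a definable continuous injection on an open interval. At each $t\in I$ it has two \emph{left branches}, those of $s\mapsto\lambda(t)\inv\lambda(s)$ for $s\ge t$ and for $s\le t$. It also has two \emph{right branches}, given by $s\mapsto\lambda(s)\lambda(t)\inv$. We call $\lambda$ a \emph{line} if none of these four branches depends on $t$. Two lines are \emph{parallel} if their corresponding branches are equal.
\end{definition}

\begin{lemma}\label{L:cont}
Let $\lambda:I\to G$ and $\lambda':I'\to G$ be parallel lines and let $g\in G$. The partial map $\tau$ defined by $g\lambda(s)=\lambda'(\tau(s))$ has open domain. On each component $I_0$ of the domain it is continuous and strictly increasing, and on each side either $I_0$ reaches the end of $I$ or $\tau(I_0)$ reaches the end of $I'$. The same holds for the map defined by $\lambda(s)g=\lambda'(\tau(s))$.
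\end{lemma}

\begin{proof}
If $\tau(s)=s'$, then $g\lambda(u)=\lambda'(s')\cdot\lambda(s)\inv\lambda(u)$. Since the left branches agree, $\tau$ maps the points slightly above $s$ to points slightly above $s'$, and likewise below. So the domain is open and $\tau$ is continuous and increasing on $I_0$. If an endpoint $s$ of $I_0$ lies in $I$ and the limit $s'$ of $\tau$ at $s$ lies in $I'$, then $g\lambda(s)=\lambda'(s')$ by continuity. This is impossible, as $I_0$ is a component. For the last statement use the right branches.
\end{proof}

\begin{lemma}\label{L:line}
Suppose that $N\gen{t}^\flat=N^\flat$, and let $\lambda$ be an $N$-definable map with $\lambda(t)\in G\setminus G(N)$. Then $\lambda$ is a line on some $N$-definable open interval $I$ containing $t$, and
\[
\dim\big(\lambda(t)\lambda(t_0)\inv/N^\flat\big)\le1\qquad\text{for all }t_0\in I.
\]
\end{lemma}

\begin{proof}
The map $\lambda$ is continuous and injective around $t$. By Lemma \ref{L:branch}, applied to $N\gen{t}$, its four branches at $t$ are defined over $N^\flat$. The set of points at which $\lambda$ has these same branches is $N$-definable. It contains $t\notin N$, so it contains an $N$-definable open interval $I$ around $t$.

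Since the branches are defined over $N^\flat$, the line $\lambda|_I$ belongs to an $N^\flat$-definable family $(\lambda_c)$ of pairwise parallel lines. Consider the arcs $\lambda_c([s_0,s])\lambda_c(s_0)\inv$, which start at $1$, and let $\Gamma$ be the $N^\flat$-definable set of their endpoints $\lambda_c(s)\lambda_c(s_0)\inv$. By Lemma \ref{L:cont}, of any two such arcs one is an initial segment of the other. Hence each $x\in\Gamma$ is the endpoint of a unique arc $A_x$, which is definable over $N^\flat x$. Let $x,y$ be independent generic points of $\Gamma$ over $N^\flat$, say with $x\in A_y$. Then $\dim(\Gamma)=\dim(x/N^\flat y)\le1$. Finally, either $\lambda(t)\lambda(t_0)\inv$ or its inverse belongs to $\Gamma$.
\end{proof}

\begin{prop}\label{P:factor}
Let $N\preceq N'$ be models with $\dim(N'/N)=k<\infty$, and let $a\in G(N')$. There is a tuple $\bar s$ in $N'$, of length at most $k$, such that
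\[
(N')^\flat\subset N^\flat\gen{\bar s}\qquad\text{and}\qquad a\in G(N^\flat\gen{\bar s})\cdot G(N).
\]
\end{prop}

\begin{proof}
The case $k=0$ is clear. For $k=1$, write $N'=N\gen t$. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $(N')^\flat=N^\flat$.} We may assume that $a\notin G(N)$. Write $a=\lambda(t)$ with $\lambda$ definable over $N$, take $I$ as in Lemma \ref{L:line} and pick $t_0\in I(N)$. Then $a\lambda(t_0)\inv$ is definable over $N^\flat$ and one of its own coordinates, as required.

\smallskip
\noindent\emph{Case 2: $(N')^\flat\ne N^\flat$.} By exchange we may assume that $t$ lies in one of the fields $R$ which make up $K$. Then $(N')^\flat=N^\flat\gen t$ by \eqref{eq:flat}. Write $a=f(t)$, where $f:I\to G$ is $N$-definable and continuous on an open interval $I\subset R$. Both $I$ and the set
\[
\Omega_f=\{(s,s',z)\in I^2\times U_R\mid z=f(s)f(s')\inv\}
\]
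are $N^\flat$-definable, by Fact \ref{F:omin}(2). Since $N^\flat\preceq N$, there is an $N^\flat$-definable continuous $f_0:I\to G$ with $\Omega_{f_0}=\Omega_f$. By Lemma \ref{L:local}, for each $s'$ and all $s$ near $s'$ we have $f(s)f(s')\inv=f_0(s)f_0(s')\inv$. So $f_0(s)\inv f(s)$ is locally constant, and hence equal to a constant $h\in G(N)$. Thus $a=f_0(t)h$.

\smallskip
For $k>1$, choose $N\preceq N_1\preceq N'$ with $\dim(N'/N_1)=1$. By the above there is $s_k\in N'$ such that $(N')^\flat\subset N_1^\flat\gen{s_k}$ and $a=a_1h_1$, where $a_1\in G(N_1^\flat\gen{s_k})$ and $h_1\in G(N_1)$. Apply the induction hypothesis to $h_1$, and append $s_k$ to the resulting tuple.
\end{proof}

\subsection{Separating types}
For the next two lemmas, fix an $M$-definable line $\lambda:I\to G$ and a non-realised type $q\in S_1(M)$ concentrated on $I$. Set
\[
P=\{\lambda(u)\lambda(t)\inv\mid t<u\text{ realise }q\}.
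\]
This set is invariant under automorphisms over $M$, and $1\notin P$.

\begin{lemma}\label{L:semigroup}
The set $P$ is closed under products.
\end{lemma}

\begin{proof}
We order $P$ as in H\"older's classical argument for free actions on the line. Given $g=\lambda(u)\lambda(t)\inv\in P$, consider the map defined by $g\lambda(s)=\lambda(\tau(s))$. Let $\tau_g$ be its restriction to the component of its domain which contains $t$. As $g\neq1$, it has no fixed point, so $\tau_g(s)>s$ for all $s$. By Lemma \ref{L:cont}, the domain of $\tau_g$ is therefore an initial segment of $I$ and its image is a final segment. In particular $\tau_g$ depends only on $g$.

For $g\ne g'$ the graphs of $\tau_g$ and $\tau_{g'}$ are disjoint. So we obtain an invariant linear order on $P$ by setting $g\le g'$ if $\tau_g\le\tau_{g'}$ on the common domain. In that case the domain of $\tau_g$ contains that of $\tau_{g'}$, since otherwise the image of $\tau_g$ would be bounded above in $I$.

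Now let $g,g'\in P$, and let $g_0=\lambda(t_1)\lambda(t_0)\inv$ be the larger of the two, where $t_0<t_1$ realise $q$. Choose an automorphism $\sigma$ over $M$ with $\sigma(t_0)=t_1$. For $i\in\mathbb Z$ put $t_i=\sigma^i(t_0)$ and $g_i=\sigma^i(g_0)$, so that $\tau_{g_i}(t_i)=t_{i+1}$. By invariance, $g_0\le g_1$ or $g_0\le g_{-1}$. Hence there is $i\in\{-1,0\}$ with $g'\le g_i$ and $g\le g_{i+1}$. It follows that $s=\tau_g(\tau_{g'}(t_i))$ is defined and that $t_i<s\le t_{i+2}$. So $s$ realises $q$, and $gg'=\lambda(s)\lambda(t_i)\inv\in P$.
\end{proof}

\begin{lemma}\label{L:transversal}
Let $b\in G$ and $u\in I$ satisfy $\dim(b\lambda(u)/M)>\dim(b/M)$. Then no element of $bP$ has the same type as $b$ over $M$.
\end{lemma}

\begin{proof}
Put $k=\dim(b\lambda(u)/M)$. Then $\dim(b/M)=k-1$ and $u\notin M\gen b$. Fix an $M$-definable set $B$ of dimension $k-1$ containing $b$.

Suppose that $\sigma(b)\in bP$ for some automorphism $\sigma$ over $M$, and set $b_i=\sigma^i(b)$. By Lemma \ref{L:semigroup} we have $b_j\in b_iP$ for $i<j$. So the $b_i$ are distinct, and $b_i=bg_i$ with $g_i\in P$ for $i\geq 1$. By saturation, some $t_0\in I$ lies in the domain of every $\tau_{g_i}$. The definable set
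\[
\{s\in I\mid b\lambda(s)\lambda(t_0)\inv\in B\}
\]
contains the infinitely many points $\tau_{g_i}(t_0)$, so one of them is an interior point. For this $i$ and all $s$ near $t_0$,
\[
b_i\lambda(s)\lambda(t_0)\inv=b\lambda(\tau_{g_i}(s))\lambda(t_0)\inv\in B.
\]
As the right branches are constant, for every $t\in I$ we have $b_i\lambda(s)\lambda(t)\inv\in B$ for all $s$ near $t$. This is a property of $\tp(b_i/M)$, so it holds for $b$ as well. In particular $b\lambda(s)\in B\lambda(u)$ for all $s$ near $u$.

Choose such an $s$ realising $\tp(u/Mb)$, with $s\notin M\gen{b,u}$. Then $b\lambda(s)$ has dimension $k$ over $M$, so it is interdefinable with $(b,s)$ over $M$. Therefore $\dim(b\lambda(s)/Mu)=\dim(b,s/Mu)=k$. This contradicts $b\lambda(s)\in B\lambda(u)$.
\end{proof}

\begin{theorem}\label{T:translates}
If $N^\flat=M$, then every $N$-definable subset of $G$ is a Boolean combination of sets $Yh$, with $Y\subset G$ definable over $M$ and $h\in G(N)$.
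\end{theorem}

\begin{proof}
We may assume that $N$ is finitely generated over $M$. The chart $V$ and the set $K$ serve equally well over any intermediate model, and the conclusion is transitive in towers of models. So we may assume that $N=M\gen t$ with $t\notin M$. Let $q=\tp(t/M)$.

By compactness it suffices to prove the following: if $a,a'\in G$ satisfy $ah\equiv_Ma'h$ for all $h\in G(N)$, then $a\equiv_Na'$. Since $a\equiv_Ma'$, we need only check, for each $M$-definable function $f$, that $u=f(a)$ and $u'=f(a')$ are in the same position with respect to $t$. This is clear unless $u$ and $u'$ realise $q$. Suppose that they do and that their positions differ. By symmetry we may assume that $u'\le t\le u$ and $u'\ne u$.

We have $M\gen u^\flat=M$, because $u\equiv_Mt$. Apply Proposition \ref{P:factor} to $M\gen u\preceq M\gen a$. We obtain
\[
a=b\lambda(u)\qquad\text{with}\qquad\dim(b/M)<\dim(a/M),
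\]
where $\lambda$ is an $M$-definable map. In particular $\lambda(u)\notin G(M)$. By Lemma \ref{L:line}, $\lambda$ is a line on an $M$-definable interval containing the realisations of $q$. Let $P$ be as above, and write $a'=b'\lambda(u')$, so that $b'\equiv_Mb$.

By hypothesis, some automorphism over $M$ maps $a'\lambda(t)\inv$ to $a\lambda(t)\inv$. Let $(b'',u'',t'')$ be the image of $(b',u',t)$. Then $b''\lambda(u'')\lambda(t'')\inv=b\lambda(u)\lambda(t)\inv$, that is,
\[
b''=b\cdot\lambda(u)\lambda(t)\inv\cdot\lambda(t'')\lambda(u'')\inv .
\]
The last two factors lie in $P\cup\{1\}$ and they are not both $1$. So $b''\in bP$ by Lemma \ref{L:semigroup}. As $b''\equiv_Mb$, this contradicts Lemma \ref{L:transversal}.
\end{proof}

\begin{cor}\label{C:positive}
If the fields which make up $K$ are Dedekind complete, then $\Dd=\De$.
\end{cor}

\begin{proof}
Let $Z\subset G$ be definable over a finitely generated extension $N'$ of $M$. Choose a model $N\preceq N'$ maximal with $K(N)=K(M)$. Given $x\in N'\setminus N$, there is by maximality some $r\in K(N\gen x)\setminus N$, and $x\in N\gen r$ by exchange. The element $r$ lies in a field $R$ for which $R(N)=R(M)$ is Dedekind complete. Hence $\tp(r/N)$ is definable, and so is $\tp(x/N)$.

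By Fact \ref{F:omin}(4), there is an $N$-definable set $Z'$ with $Z\cap G(N)=Z'\cap G(N)$. Apply Theorem \ref{T:translates} to $Z'$ and take traces on $G(M)$.
\end{proof}

\section{Ellis envelopes and incomplete fields}\label{sec:4}

In the first three subsections we fix a definable real closed field $R$ with $n=n_R\ge2$. Calculus refers to the o-minimal structure induced on $R$. We write $|\cdot|$ for the maximum norm and $\be_i$ for the standard basis vectors, and we denote points of $R^n$ by $z=(x,y)$ with $y\in R$. An element of $R(\bar M)$ is \emph{irrational} if it realises a non-definable type over $M$, that is, if it fills a gap of $R(M)$.

\subsection{Curved coordinates}

\begin{lemma}\label{L:chart}
There are an interval $I=(-\varepsilon,\varepsilon)\subset R$ with $\varepsilon<1$ and $M$-definable maps $\alpha_1,\dots,\alpha_n:I\to U_R$ with $\alpha_i(0)=1$ such that:
\begin{enumerate}
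\item the map $\chi(z)=\alpha_1(z_1)\cdots\alpha_n(z_n)$ is a homeomorphism of $I^n$ onto an open neighbourhood of $1$ in $U_R$;
\item the map $\mu(z,w)=\chi\inv(\chi(z)\chi(w))$ is $\mathcal C^2$ near $(0,0)$;
\item the matrix $A=\big(\frac{\partial^2\mu_n}{\partial z_i\partial w_j}(0,0)\big)_{i,j<n}$ is invertible, and $A_{11}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $U_R$ with $R^n$. We first make the product $\mathcal C^2$ by the standard argument of \cite{Pi,OPP}. Take $a,b,c\in U_R$ close to $1$, generic and independent over $M$, and put $c'=(cab)\inv$. Then
\[
x a\inv x'=(xb)\cdot\big(c'\cdot(cx')\big).
\]
At $x=x'=a$, the four products on the right are taken at the pairs $(a,b)$, $(c,a)$, $(c',ca)$ and $(ab,b\inv)$, which are generic in $U_R^2$. So $(x,x')\mapsto xa\inv x'$ is $\mathcal C^2$ near $(a,a)$. The same then holds for some $a\in U_R(M)$ close to $1$, and the product is $\mathcal C^2$ near $(1,1)$ in the chart $x\mapsto xa\inv$.

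Centre this chart at $0$. Up to second order the product is $z+w+B(z,w)$, with $B$ bilinear. For $\kappa\in R(M)$, set $\alpha_i(s)=s\be_i+\kappa s^2\be_n$ if $i<n$, and $\alpha_n(s)=s\be_n$. Up to second order we have $\chi(z)=z+Q(z)$, where
\[
Q(z)=\kappa(z_1^2+\dots+z_{n-1}^2)\be_n+\sum_{i<j}z_iz_jB(\be_i,\be_j).
\]
The inverse function theorem gives (1) and (2). The second-order part of $\mu$ is $B(z,w)+Q(z)+Q(w)-Q(z+w)$. Hence $A=A_0-2\kappa\,\mathrm{Id}$, with $A_0$ independent of $\kappa$, and (3) holds for all but finitely many $\kappa$.
\end{proof}

Fix such coordinates. By the implicit function theorem, inversion is also $\mathcal C^2$ near $0$. Choose an $M$-definable interval $I_0=[-\varepsilon_0,\varepsilon_0]\subset I$ such that $\mu$ is $\mathcal C^2$ around $I_0^n\times I_0^n$. For $z\in I_0^n$ and $p\in R^{n-1}$, define a matrix and two row vectors by
\[
D(z)=\frac{\partial\mu}{\partial w}(z,0),\qquad\omega(z,p)=(-p,1)\,D(z),\qquad v(x)=\omega((x,0),0).
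\]
These are $\mathcal C^1$ functions. We have $v(0)=(0,\dots,0,1)$, and the first $n-1$ entries of $\partial_iv(0)$ form the $i$-th row of $A$. Therefore
\begin{equation}\label{eq:indep}
v(0),\ \partial_1v(0),\ \dots,\ \partial_{n-1}v(0)\quad\text{are linearly independent.}
\end{equation}

\subsection{An obstruction to $d$-definability}

\begin{prop}\label{P:obstruction}
Let $\phi$ be an $\bar M$-definable function with values in $R$, and let $C\in R(M)$. Suppose that $\phi(s)$ is irrational and $|\phi(s)|\le Cs^3$ for all small enough $s\in R(M)_{>0}$. Let $X\subset G(M)$ be such that
\[
\chi(x,y)\in X\ \Leftrightarrow\ y<\phi(x_1)
\]
for all $(x,y)\in R(M)^n$ close enough to $0$ with $x_1>0$. Then $X\notin\Dd$.
\end{prop}

\begin{proof}
Suppose that $X$ is a Boolean combination of finitely many sets $Y_jh_j\cap G(M)$, with $Y_j$ definable over $M$. For $g\in G$, let $\Sigma_j(g)$ be the boundary in $I^n$ of $\chi\inv(Y_jg)$. These sets have empty interior and form an $M$-definable family. We say that a point of $\Sigma_j(g)$ is \emph{regular of slope $p$} if, near that point, $\Sigma_j(g)$ is the graph of a $\mathcal C^1$ function of $x$ whose gradient at the point is $p$.

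Let $L$ be a positive integer, to be chosen in Claim 1. For small $r>0$ put $\delta=r/L$. An \emph{$r$-frame} is a tuple $(x^0,\dots,x^{n-1})$ with
\[
x^0\in\{r,r+\delta,\dots,2r-\delta\}^{n-1}\qquad\text{and}\qquad x^i=x^0+\delta\be_i\quad(1\le i<n).
\]
There are $L^{n-1}$ of them, and each is an $M$-definable function of $r$. We say that $\Sigma_j(g)$ is \emph{flat} on an $r$-frame if for each $i=0,\dots,n-1$ it has a regular point $(x^i,y^i)$, of slope $p^i$, with
\[
|y^i|\le8Cr^3\qquad\text{and}\qquad|p^i|\le(2r)^{3/2}.
\]

\medskip
\noindent\emph{Claim 1.} We can choose $L$ so that, for every small enough $r\in R(M)_{>0}$, some $\Sigma_j(h_j)$ is flat on some $r$-frame, with $y^0$ irrational.

\smallskip
\noindent\emph{Proof of Claim 1.} Take a decomposition of $I^{n-1}$ into $\bar M$-definable cells such that, over each open cell, every $\Sigma_j(h_j)$ is a finite disjoint union of graphs of $\mathcal C^1$ functions $\psi$. Refine it so that on each open cell each of the conditions
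\[
|\psi(x)|\le Cx_1^3,\qquad|\partial_i\psi(x)|^2\le x_1^3
\]
holds everywhere or nowhere. By uniform finiteness there is an integer $b$ such that the cells split every axis-parallel line into at most $b$ convex pieces. The segments $[x^0,x^i]$ of the $r$-frames lie on $(n-1)L^{n-2}$ lines, and on each line at most $b$ of them meet more than one cell. So if $L>(n-1)b$, there is an $r$-frame all of whose segments lie in a single cell. This cell contains a segment in every coordinate direction, hence it is open.

Some $\Sigma_j(h_j)$ contains a point $(x^0,\psi(x^0))$ with $\psi(x^0)\equiv_M\phi(x^0_1)$. Otherwise, as $\phi(x^0_1)$ is irrational, there are small $y<\phi(x^0_1)<y'$ in $R(M)$ such that $\{x^0\}\times[y,y']$ misses every $\Sigma_j(h_j)$. Then $\chi(x^0,y)$ and $\chi(x^0,y')$ belong to the same sets $Y_jh_j$, although only the first belongs to $X$.

In particular $\psi(x^0)$ is irrational, and $|\psi(x)|\le Cx_1^3$ holds at $x^0$, hence on the whole cell. So $|\psi|\le8Cr^3$ on the segments. By the mean value theorem, $|\partial_i\psi|\le16CLr^2$ at some point of $[x^0,x^i]$. For small $r$ this bound is at most $r^{3/2}$. Therefore $|\partial_i\psi(x)|^2\le x_1^3$ holds at that point, hence on the whole cell. \hfill$\square${\tiny Claim 1}
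\medskip

Fix an index $j$ which works for arbitrarily small $r\in R(M)_{>0}$, and write $\Sigma=\Sigma_j$ and $h=h_j$. One such $r$ provides a regular point $(x^*,y^*)\in\Sigma(h)\cap I_0^n$, of slope of norm at most $1$, with $x^*$ in $M$ and $y^*$ irrational. This point stays fixed from now on.

For an $r$-frame $F$, let $T_F$ be the set of all $s\in I_0$ for which there is $g\in G$ such that $\Sigma(g)$ is flat on $F$ and $(x^*,s)$ is a regular point of $\Sigma(g)$, of slope of norm at most $1$. Let $T_r$ be the union of the $T_F$ over all $r$-frames. The family $(T_r)$ is $M$-definable, and
\begin{equation}\label{eq:star}
y^*\in T_r\quad\text{for arbitrarily small }r\in R(M)_{>0}.
\end{equation}

\medskip
\noindent\emph{Claim 2.} There are $C'\in R(M)$ and an $M$-definable family of finite sets $W_r\subset I_0$ such that, for small $r$, every point of $T_r$ is within $C'r^2$ of $W_r$.

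\smallskip
\noindent\emph{Proof of Claim 2.} For $s\in T_F$, choose witnesses $g(s)$ and $y^0(s),\dots,y^{n-1}(s)$, definably in $r$ and $s$. There is a finite set $W_r$, uniformly definable in $r$, such that each $T_F\setminus W_r$ is a union of open intervals $J$ with endpoints in $W_r$ and with the following properties:
\begin{itemize}
\item on $J$, the map $g$ is continuous and each $y^i$ is $\mathcal C^1$, with derivative of constant sign;
\item for each $s_0\in J$, the map $k(s)=\chi\inv(g(s_0)\inv g(s))$ is defined near $s_0$ and differentiable at $s_0$.
\end{itemize}
To justify the second item, note that near any point $s_1$ of continuity we have $g(s)=g(s_1)\chi(k_1(s))$ for a definable continuous $k_1$, by Lemma \ref{L:local}. The condition holds at every $s_0$ near $s_1$ at which $k_1$ is differentiable, because the group operations are $\mathcal C^2$. So it holds on a dense definable set, and thus off a finite one.

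It remains to bound the length of $J$. Fix $s_0\in J$ and put $\xi=k'(s_0)$. Let $z(s)=(x,y(s))$ be any of the points $(x^*,s)$ or $(x^i,y^i(s))$ of $\Sigma(g(s))$, and let $p$ be its slope at $s=s_0$. Right translation by $\chi(k(s))\inv$ takes $Y_jg(s)$ to $Y_jg(s_0)$. So for $s$ near $s_0$ the point
\[
w(s)=\chi\inv\big(\chi(z(s))\,\chi(k(s))\inv\big)
\]
lies on $\Sigma(g(s_0))$. We have $w(s_0)=z(s_0)$ and $w'(s_0)=(0,y'(s_0))-D(z(s_0))\xi$. Since this vector is tangent to $\Sigma(g(s_0))$, it is annihilated by $(-p,1)$. That is,
\begin{equation}\label{eq:velocity}
y'(s_0)=\omega(z(s_0),p)\,\xi.
\end{equation}

In the following estimates all constants are positive elements of $R(M)$, independent of $r$, $F$, $J$ and $s_0$. At the point $(x^*,s)$ the left side of \eqref{eq:velocity} is $1$ and $\omega$ is bounded, so $|\xi|\ge c_1$. At the points $(x^i,y^i(s))$, flatness shows that the row vectors in \eqref{eq:velocity} are
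\[
\omega^i=v(x^i)+O(r^{3/2}).
\]
Since $\delta=r/L$, as $r\to0$ we have uniformly
\[
\omega^0\to v(0)\qquad\text{and}\qquad(\omega^i-\omega^0)/\delta\to\partial_iv(0)\quad(1\le i<n).
\]
By \eqref{eq:indep}, for small $r$ the matrix with these $n$ rows has a bounded inverse. Hence $|\xi|\le c_2r\inv\max_i|\omega^i\xi|$. Altogether,
\[
\sum_{i=0}^{n-1}|(y^i)'|\ge c_3r\qquad\text{on }J.
\]
The left side is the derivative of a function $\sum_i\pm y^i$, which is bounded in absolute value by $8nCr^3$. By the mean value theorem, $J$ has length at most $16nCr^2/c_3$. \hfill$\square${\tiny Claim 2}
\medskip

For small $r$, the elements of $W_r$ are the values of finitely many bounded $M$-definable functions of $r$. Their limits as $r\to0$ form a finite set $W\subset R(M)$. By \eqref{eq:star} and Claim 2, the distance from $y^*$ to $W$ is smaller than every positive element of $R(M)$. This is impossible, because $y^*$ is irrational.
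\end{proof}

\begin{example}
For $G=(R^n,+)$ we can take $\alpha_i(s)=s\be_i+s^2\be_n$ for $i<n$ and $\alpha_n(s)=s\be_n$, which gives $A=-2\,\mathrm{Id}$. Hence, for any irrational $e$, the set
\[
\{(x,y)\in R(M)^n\mid y<x_1^2+\dots+x_{n-1}^2+ex_1^3\}
\]
is not in $\Dd$. For $n=2$ this is the second set of the introduction.
\end{example}

\subsection{Definability in the expanded group}
Given a Boolean algebra $\mathcal A$ of subsets of $G(M)$, let $(G(M),\cdot,\mathcal A)$ be the group $G(M)$ with a unary predicate for each member of $\mathcal A$. The construction below is modelled on the translated parabola of \cite[Example 4.7]{BP}.

\begin{prop}\label{P:notclosed}
If $R$ is not Dedekind complete, then $(G(M),\cdot,\Dd)$ defines a subset of $G(M)$ which is not in $\Dd$.
\end{prop}

\begin{proof}
Let $\nu(s,y,t)$ be the last coordinate of $\chi\inv(\alpha_1(s)\alpha_n(y)\alpha_1(t))$. This function is $\mathcal C^2$ near $0$, and
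\[
\nu(s,y,0)=y,\qquad\nu(0,0,t)=0,\qquad\partial_s\partial_t\nu(0,0,0)=A_{11}.
\]
By the implicit function theorem there is an $M$-definable $\mathcal C^2$ function $\theta$ such that, near $0$, we have $\nu(s,y,t)<0$ if and only if $y<\theta(s,t)$. It satisfies $\theta(0,t)=0$ and $\partial_s\partial_t\theta(0,0)=-A_{11}\ne0$. So for small $s>0$ and small $t$ we have $|\theta(s,t)|\le Cs$, for some $C\in R(M)$, and $\theta(s,t)$ is strictly monotone in $t$.

As $R$ is not Dedekind complete, each of its open intervals has a gap. Choose a small enough irrational $e$, and put $\phi(s)=\theta(s^3,e)$. For small $s\in R(M)_{>0}$, the element $\phi(s)$ is the image of $e$ under an $M$-definable homeomorphism of intervals, so it is irrational. Also $|\phi(s)|\le Cs^3$. Now set $Y=\chi(\{z\in I^n\mid z_n<0\})$, let $Z=Y\alpha_1(e)\inv\cap G(M)$, and define
\[
X=\{\chi(x,y)\mid(x,y)\in I(M)^n\text{ and }\alpha_1(x_1^3)\alpha_n(y)\in Z\}.
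\]
Near $0$ and for $x_1>0$, the last condition is equivalent to $y<\phi(x_1)$. Thus $X\notin\Dd$, by Proposition \ref{P:obstruction}.

On the other hand, $Z$ is $d$-definable, and so are the $M$-definable sets
\[
H_i=\alpha_i(I(M))\quad(1\le i\le n),\qquad\Gamma_l=\{\alpha_1(s^l)\alpha_n(s)\mid s\in I(M)\}\quad(l=1,3).
\]
Since $\chi$ is injective and $n\ge2$, an element $g$ lies in $X$ if and only if there are $c_i\in H_i$, $c\in H_1$ and $c'\in H_n$ with
\[
g=c_1\cdots c_n,\qquad c_1c'\in\Gamma_1,\qquad cc'\in\Gamma_3,\qquad cc_n\in Z.
\]
So $X$ is definable in $(G(M),\cdot,\Dd)$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:main}
Conditions $i)$ to $v)$ of Theorem \ref{A} are equivalent.
\end{theorem}

\begin{proof}
Corollary \ref{C:positive} shows that $v)$ implies $iv)$. By Fact \ref{F:Stone}, condition $iv)$ is equivalent to $i)$, which clearly implies $ii)$ and $iii)$.

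Both $\Dd$ and $\De$ contain all singletons, so the isolated points of their Stone spaces are the principal ultrafilters. Hence a homeomorphism from $E(S_G(M))$ to $\Se$ restricts to a permutation $\sigma$ of $G(M)$. Since it preserves clopen sets, $\sigma$ carries $\Dd$ onto $\De$.

If the homeomorphism is an isomorphism of flows, then $\sigma(g)=g\sigma(1)$ for all $g$. As $\Dd$ is invariant under right translations, we get $\Dd=\De$. So $iii)$ implies $iv)$.

If it is an isomorphism of semigroups, then $\sigma$ is a group automorphism. It therefore identifies the structures $(G(M),\cdot,\Dd)$ and $(G(M),\cdot,\De)$, up to a renaming of the predicates. By Fact \ref{F:omin}(5), every subset of $G(M)$ definable in the second structure belongs to $\De$. Hence every subset of $G(M)$ definable in the first belongs to $\Dd$. By Proposition \ref{P:notclosed}, every definable real closed field $R$ with $n_R\ge2$ is Dedekind complete. So $ii)$ implies $v)$.
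\end{proof}

We finish by spelling out the criterion in the most common settings.

\begin{cor}
Let $M$ be an o-minimal expansion of an ordered group and let $G$ be a definable group. Then $\Se$ and $E(S_G(M))$ are isomorphic Ellis semigroups if and only if $\dim(G)\le1$ or every definable real closed field is isomorphic to $\RR$. In particular:
\begin{enumerate}
\item if $M$ expands a real closed field, they are isomorphic if and only if $\dim(G)\le1$ or that field is isomorphic to $\RR$;
\item if $M$ is an ordered vector space over an ordered division ring, they are isomorphic for every $G$.
\end{enumerate}
\end{cor}

\begin{proof}
Using translations, any definable real closed field $R$ definably injects into any open interval of $M$. So $R^2$ definably injects into $G$ if and only if $\dim(G)\ge2$, and Theorem \ref{T:main} gives the first statement. In (1), every definable real closed field lives on an interval of the underlying field, so one is Dedekind complete if and only if the other is. In (2), every point is linear, so no real closed field is definable.
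\end{proof}

\end{document}
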